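\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{claim}[subsubsection]{Inductive Claim}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Resolution of Lagrangian and Legendrian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

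\begin{abstract}
We construct functorial embedded resolutions of Legendrian subvarieties of
complex contact manifolds, and of Lagrangian subvarieties of holomorphic
symplectic manifolds, in every dimension. They consist of weighted blow-ups
under which the contact or symplectic form stays nondegenerate in the
logarithmic sense. As an application, every algebraic Lagrangian subvariety of
a cotangent bundle has compact closure in a log symplectic orbifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Legendrian subvarieties} of contact manifolds are usually singular. The
basic examples are conormal varieties and the projectivized characteristic
varieties of holonomic systems. Hironaka's theorem resolves their
singularities, but the blow-ups it prescribes destroy the contact structure.
Neto \cite{Neto93} introduced \emph{logarithmic} contact manifolds and showed
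that suitable blow-ups, such as that of a smooth Legendrian, stay in this
category. This raises the problem of resolving a Legendrian subvariety without
leaving the category. The cases known to us are:
\begin{enumerate}
\item Legendrian curves, by Neto \cite{Neto01}; and
\item Legendrian surfaces conormal to a quasi-ordinary hypersurface, by
Ara\'ujo, Cabral and Neto \cite{ACN}.
\end{enumerate}
A related problem, for Poisson subvarieties of Poisson threefolds, was recently
treated by Lapointe, Matviichuk, Pym and Zupancic \cite{LMPZ}.

We solve the problem for all Legendrian subvarieties, in all dimensions, by
means of weighted blow-ups, see Theorem \ref{thm:Leg}. The same holds for
Lagrangian subvarieties, see Theorem \ref{thm:Lag}. Applied at infinity, the
algorithm extends to higher dimension a statement of Kontsevich on plane
curves, see Theorem \ref{thm:comp}.

\subsection{Resolution in the presence of a contact or symplectic form}
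We work in the complex analytic category, with the following notions.

\smallskip\noindent
\emph{Logarithmic orbifolds.} An orbifold is a smooth separated analytic
Deligne--Mumford stack with generically trivial stabilizers. A logarithmic
orbifold $(X,E)$ is an orbifold with a simple normal crossings divisor
$E=\bigcup E_i$. A pure-dimensional subvariety \emph{meets the strata properly}
if it meets each codimension $k$ stratum of $E$ in codimension at least $k$.

\smallskip\noindent
\emph{Logarithmic contact structures.} Such a structure on $(Y,E)$, with
$\dim Y=2n-1$, is a line subbundle of $\Omega^1_Y(\log E)$ whose local
generators $\vartheta$ have the property that
$\vartheta\wedge(d\vartheta)^{n-1}$ generates $\Omega_Y^{2n-1}(\log E)$. A
Legendrian subvariety is a reduced closed analytic subset of pure dimension
$n-1$ on whose smooth locus $\vartheta$ vanishes.

\smallskip\noindent
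\emph{Conformally log symplectic forms.} A closed meromorphic $2$-form $\omega$
on $(X,E)$, with $\dim X=2n$, is \emph{conformally log symplectic} if it is an
everywhere nondegenerate section of
$\Omega^2_X(\log E)\otimes\cO_X(-\sum c_iE_i)$ for some integers $c_i$. Thus it
is locally a monomial times a nondegenerate logarithmic form. It is \emph{log
symplectic} if all $c_i=0$. The monomial cannot be avoided after a blow-up,
because a holomorphic form has no residue. A Lagrangian subvariety is a reduced
closed analytic subset of pure dimension $n$ on whose smooth locus $\omega$
vanishes.

\subsection{Main results: embedded resolution}

\begin{theorem}[Resolution of Legendrian subvarieties]\label{thm:Leg}
Let $\Lambda$ be a Legendrian subvariety of a complex contact manifold $Y$.
There are a logarithmic orbifold $(Y',E)$ and a proper bimeromorphic morphism
$\sigma:Y'\to Y$ with exceptional divisor $E$ such that:
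\begin{enumerate}
\item The contact structure extends from $Y'\smallsetminus E$ to a logarithmic
contact structure on $(Y',E)$.
\item The strict transform of $\Lambda$ is smooth and transverse to all strata
of $E$.
\item The morphism $\sigma$ is an isomorphism over the complement of
$\Sing\Lambda$. Over a neighborhood of any compact set it is a finite
composition of weighted blow-ups, and (1) holds at every step.
\item The construction is functorial for local isomorphisms preserving the
structure and $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Resolution of Lagrangian subvarieties]\label{thm:Lag}
Let $\Lambda$ be a Lagrangian subvariety of a holomorphic symplectic manifold
$(X,\omega)$. There are a logarithmic orbifold $(X',E)$ and a proper
bimeromorphic morphism $\sigma:X'\to X$ with exceptional divisor $E$ such that:
\begin{itemize}
\item[(1$'$)] The form $\sigma^*\omega$ is conformally log symplectic on
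$(X',E)$.
\item[(2$'$--4$'$)] Properties (2)--(4) of Theorem \ref{thm:Leg} hold. In (4) it
suffices that $\omega$ be preserved up to a constant factor.
\end{itemize}
\end{theorem}

\begin{remark}[Scope]
The results of \cite{Neto01,ACN} use ordinary blow-ups. Ours use weighted ones
and produce orbifolds, and we do not know whether this can be avoided. We
resolve the support of a holonomic system, and do not discuss transforms of the
system itself.
\end{remark}

\subsection{Lagrangian subvarieties at infinity}
Kontsevich observes in \cite[\S3.4]{Kon} that, given a curve in $\CC^2$, there
is a Poisson compactification of the plane in which the curve meets only those
boundary divisors along which the symplectic form has a logarithmic pole. Log
symplectic partial compactifications also appear, under the name \emph{log
extensions}, in the holomorphic Floer theory of Kontsevich and Soibelman
\cite{KS}. We prove the statement in every dimension.

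\begin{theorem}[Log symplectic compactification]\label{thm:comp}
Let $Q$ be a smooth complex algebraic variety and $L\subset T^*Q$ a closed
algebraic Lagrangian subvariety. There is a compact logarithmic orbifold $(X,E)$
with $X\smallsetminus E=T^*Q$ such that:
\begin{enumerate}
\item The canonical symplectic form is conformally log symplectic on $(X,E)$,
with all $c_i\le0$. In particular the Poisson structure extends to $X$.
\item The closure of $L$ meets the strata properly, and meets only those $E_i$
for which $c_i=0$.
\end{enumerate}
\end{theorem}

Removing the $E_i$ with $c_i<0$ leaves a log symplectic orbifold in which $L$ has
compact closure. We do not claim that this closure is smooth.

\subsection{Main methods of the proof}

\subsubsection{Symplectic centers}
A weighted blow-up keeps $\omega=\sum d\xi_j\wedge dx_j$ nondegenerate if $x_j$
has weight $w_j$ and $\xi_j$ has weight $1-w_j$. As in the algorithms of
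Abramovich--Temkin--W\l odarczyk \cite{ATW} and McQuillan \cite{McQ}, we choose
the center by a lexicographic optimization, carried out with hypersurfaces of
maximal contact. Their center, which is attached to the ideal of $\Lambda$, is in
general not of the above form.

\subsubsection{Multivalued closed forms}
We replace the ideal by a differential form. Following the classical idea of
generic position \cite{KK}, we choose a Lagrangian fibration transverse to the
tangent cone of $\Lambda$. Then $\Lambda$ is the graph of a $d$-valued closed
$1$-form, where $d$ is its multiplicity, and we look for the smallest weights
$w_j$ for which this form has weight at least $1$. There are two main points.
First, closedness allows restriction to a hypersurface of maximal contact
without loss of information, see Lemma \ref{lem:closed}. Second, the resulting
center does not depend on the fibration, see Proposition \ref{prop:indep}.

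\subsubsection{Cobordant blow-ups and foliations}
We present weighted blow-ups as quotients of W\l odarczyk's cobordant blow-ups
\cite{Wlo}, and use his argument that an invariant which is constant at the
vertex drops away from it. A cobordant blow-up of a symplectic manifold is
foliated by symplectic manifolds, so the algorithm has to be set up along a
foliation. For this we borrow from Abramovich, Belotto da Silva, Temkin and
W\l odarczyk \cite{ABTW} the order along the leaves, aligned centers, the layered
form of the invariant, and the identification of the foliation with the
logarithmic tangent sheaf of the quotient. We prove the facts we need about
these notions.

\subsubsection{An example}
Let $\Lambda=\{\xi_1^2=x_1^3,\ \xi_2^2=x_2^5\}\subset\CC^4$. The center of
\cite{ATW} gives $(x_1,\xi_1,x_2,\xi_2)$ the weights
$(\frac13,\frac12,\frac15,\frac12)$. The two terms of $\omega$ then have weights
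$\frac56$ and $\frac7{10}$, so $\omega$ degenerates along the exceptional
divisor. We consider instead the $4$-valued form
$\pm x_1^{3/2}dx_1\pm x_2^{5/2}dx_2$, which leads to the weights
$(\frac25,\frac35,\frac27,\frac57)$.

\subsection{Structure of the paper}
Section \ref{sec:objects} introduces centers and multivalued forms. In Section
\ref{sec:center} we construct the maximal center of a closed multivalued form.
In Section \ref{sec:inv} we deduce an invariant and a center for Lagrangian
subvarieties, and in Section \ref{sec:blow} we show that the invariant drops.
Section \ref{sec:main} contains the proofs of the main theorems.

\section{Centers and multivalued forms}\label{sec:objects}

\subsection{Centers}
Let $y=(y_i)$ be coordinates centered at a point $p$ of a manifold $M$, with
weights $e_i\in\QQ_{\ge0}$. For $f\in\cO_{M,p}$ let $\nu(f)$ be the least weight
of a monomial in its Taylor series. The family $J$ of ideals
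$J_b=\{f:\nu(f)\ge b\}$ is a \emph{center}, \emph{presented} by $y$. Its
\emph{support} is $V(J)=\{y_i=0 \text{ whenever } e_i>0\}$. It is \emph{trivial}
if all weights are zero.

The same coordinates present a center at the nearby points of $V(J)$, once those
of weight zero are recentered, and $\nu(f)$ is locally constant along $V(J)$. A
center on a manifold or orbifold is a family of coherent ideals which has this
form along a closed submanifold and consists of unit ideals elsewhere.

For an arc $\gamma:(\CC,0)\to(M,p)$ with parameter $\tau$, write $\val_\gamma f$
for the order of $f\circ\gamma$, and put
$\gamma(J)=\min_{e_i>0}\val_\gamma(y_i)/e_i$.

\begin{lemma}\label{lem:basic}
Let $J$ be presented by $y$.
\begin{enumerate}
\item Any coordinates $\tilde y$ centered at $p$ with $\nu(\tilde y_i)\ge e_i$
present $J$, with the same weights.
\item For $b>0$, we have $\nu(f)\ge b$ if and only if
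$\val_\gamma f\ge b\,\gamma(J)$ for all arcs $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The automorphism $\varphi:y\mapsto\tilde y$ of $\cO_{M,p}$ maps $J_b$ into
itself. The ascending chain $\varphi^{-k}(J_b)$ stabilizes, so
$\varphi(J_b)=J_b$.

(2) The condition is clearly necessary, and the case of a trivial center is
clear. Otherwise take $y_i=\lambda_i\tau^{me_i+1}$, with $\lambda_i$ general and
$m$ large and divisible. Then $\val_\gamma f=m\nu(f)+O(1)$ and
$\gamma(J)=m+O(1)$.
\end{proof}

A center invariant under a locally free torus action descends to the quotient.
Indeed its ideals are locally pulled back from a slice. By (1), the coordinates
of positive weight can be replaced by the pullbacks of their restrictions to
the slice.

\subsection{Cobordant blow-ups}\label{ssec:cob}
We follow \cite{Wlo}. Let $N>0$ be an integer with all $Ne_i\in\ZZ$, and put
\[
B=\operatorname{Specan}_M\bigoplus_{m\in\ZZ}J_{m/N}\,t^{-m}.
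\]
This is a manifold with local coordinates $(y',t)$, where $y_i=t^{Ne_i}y_i'$, and
$B\smallsetminus\{t=0\}=M\times\CC^*$. The group $\CC^*$ acts with weight $Ne_i$
on $y'_i$ and weight $-1$ on $t$. Giving $y_i'$ the weight $e_i$ and $t$ the
weight $0$ defines a center $J'$ on $B$. The \emph{cobordant blow-up} is
$B_+=B\smallsetminus V(J')$, and the \emph{weighted blow-up} is $[B_+/\CC^*]$.
The latter is proper over $M$ and is an isomorphism away from $V(J)$. For
$p\in V(J)$, the \emph{vertex point} $o\in B$ over $p$ is the origin of the
coordinates $(y',t)$.

\subsection{Aligned centers and order along the leaves}
The following is the case of a smooth foliation of notions from \cite{ABTW}. Let
$V\to S$ be a germ of submersion, with fibers of dimension $n$ and $\dim S=r$. We
call the fibers \emph{leaves} and write $\cF$ for the sheaf of vector fields
tangent to them. Coordinates $(x_1,\dots,x_n,s_1,\dots,s_r)$ are \emph{adapted}
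if $s$ is a coordinate system on $S$. We write $\partial_j=\partial/\partial x_j$.

A center is \emph{aligned} if it is presented by adapted coordinates. We order the
weights of $x$ and of $s$ as $w_1\ge\dots\ge w_n$ and $v_1\ge\dots\ge v_r$, and
put
\[
\wt(J)=(w_1,\dots,w_n;v_1,\dots,v_r).
\]
This sequence depends only on $J$, as it is read from the filtration that $J$
induces on $T^*_pV$ and on its subspace spanned by $ds$. If $n=0$ we put $w_1=0$.

Let $\ord_pf$ be the order at $p$ of the restriction of $f$ to the leaf through
$p$. It is upper semicontinuous in $p$. For an aligned center at $p$ and
$\theta\in\cF$ we have
\begin{equation}\label{eq:ord}
\nu(\theta f)\ge\nu(f)-w_1,\qquad\text{and}\qquad
\nu(f)\le w_1\ord_pf\ \text{ if }\ord_pf<\infty .
\end{equation}

\subsection{Multivalued forms}

\begin{definition}
A \emph{$d$-valued form} $\alpha$ on $V$ is a collection of holomorphic sections
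$a_i$ of $\operatorname{Sym}^i\cF^*$, $1\le i\le d$, such that at each point
\[
Z^d+\sum_i a_i(\theta)Z^{d-i}=\prod_{k=1}^d\bigl(Z-\alpha_k(\theta)\bigr)
\]
for some covectors $\alpha_1,\dots,\alpha_d$ along the leaf, called the
\emph{branches}. It is \emph{closed} if, on a dense open set, the branches can
locally be chosen holomorphic and closed along the leaves.
\end{definition}

The branches form a branched cover of $V$, so they are locally bounded, and
holomorphic outside a hypersurface. We use the following standard consequence of
Riemann's extension theorem: near a general point of a smooth hypersurface, the
sheets of a branched cover become holomorphic after extracting a root of its
equation. Applied to $H=\{x_1=0\}$, it shows that the restriction $\alpha|_H$ of
a closed $d$-valued form is closed.

For $\theta\in\cF$ put
\[
\nu(\alpha(\theta))=\min_i\frac{\nu(a_i(\theta))}{i},\qquad
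\ord_p\alpha=\min_{i,j}\frac{\ord_pa_i(\partial_j)}{i}.
\]
The first number is the least value of an extension of $\nu$ on the roots
$\alpha_k(\theta)$, taken in an algebraic closure of the field of meromorphic
germs. Hence
\begin{equation}\label{eq:add}
\nu\Bigl(\alpha\bigl(\textstyle\sum g_j\partial_j\bigr)\Bigr)\ge
\min_j\bigl(\nu(g_j)+\nu(\alpha(\partial_j))\bigr).
\end{equation}
The same argument on a leaf gives $\ord_pa_i(\theta)\ge i\ord_p\alpha$ for all
$\theta\in\cF$.

\begin{lemma}[Restriction of closed forms]\label{lem:closed}
Let $\alpha$ be closed, let $(x,s)$ present an aligned center, and put
$H=\{x_1=0\}$. Suppose that $\nu(\alpha(\partial_1))\ge1-w_1$. Then for $j\ge2$,
\[
\nu(\alpha(\partial_j))\ge1-w_j\iff\nu(\alpha|_H(\partial_j))\ge1-w_j .
\]
\end{lemma}

\begin{proof}
Restriction does not decrease weights. It therefore suffices to show that if
$c=\nu(\alpha(\partial_j))<1-w_j$, then $\nu(\alpha|_H(\partial_j))=c$. On the
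space $B$ of Section \ref{ssec:cob}, with $N$ sufficiently divisible, consider
\[
g_k=t^{-Nc}\alpha_k(\partial_j),\qquad h_k=t^{-N(1-w_1)}\alpha_k(\partial_1).
\]
These are roots of monic polynomials with holomorphic coefficients. Near a
general point of $\{t=0\}$ they are therefore holomorphic functions of $x'$, $s'$
and a root of $t$. Closedness says that
$\partial_1\alpha_k(\partial_j)=\partial_j\alpha_k(\partial_1)$, that is,
\[
\frac{\partial g_k}{\partial x_1'}=t^{N(1-w_j-c)}\,
\frac{\partial h_k}{\partial x'_j}.
\]
The exponent is positive, so $g_k|_{t=0}$ does not depend on $x_1'$. Up to sign,
the $i$-th elementary symmetric function of the $g_k|_{t=0}$ is the part of
$a_i(\partial_j)$ of weight $ic$. So these parts do not involve $x_1$. One of them
is nonzero by the definition of $c$, and it remains nonzero on $H$.
\end{proof}

The lemma fails for the non-closed form $\pm x_1^{3/2}dx_2$, with
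$w=(\frac25,0)$.

\section{Construction of the maximal admissible center}\label{sec:center}

\subsection{Inductive statement}

\begin{definition}
A \emph{datum} $\cD=(R,\alpha)$ on $V\to S$ consists of a closed $d$-valued form
$\alpha$, possibly zero, and a finite set $R$ of pairs $(f,b)$ with $f\in\cO_V$
and \emph{marking} $b\in\QQ_{>0}$. Its \emph{support} is the set where all these
$f$ and all branches of $\alpha$ vanish. An aligned center at $p\in\supp\cD$ is
\emph{admissible} if, in an adapted presentation,
\[
\nu(f)\ge b\ \text{ for all }(f,b)\in R,\qquad
\nu(\alpha(\partial_j))\ge1-w_j\ \text{ for all }j .
\]
\end{definition}

This does not depend on the presentation. Indeed, for a second one we have
$\nu(\partial x_i/\partial\tilde x_j)\ge w_i-w_j$, and \eqref{eq:add} applies. For
$p\in\supp\cD$ put
\[
w(\cD,p)=\max\Bigl\{\frac1{1+\ord_p\alpha},\ \ \frac b{\ord_pf}\ \text{ for }
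(f,b)\in R\Bigr\},
\]
where $1/\infty=0$. By \eqref{eq:ord} and the inequality $1-w_j\ge1-w_1$, every
admissible center satisfies
\begin{equation}\label{eq:first}
w_1\ge w(\cD,p).
\end{equation}

Let $J$ be admissible, and let $N$ clear the denominators of the weights and
markings. We regard $B$ as fibered by $(s',t)$. The \emph{transform} $\cD'$ on $B$
consists of the pairs $(t^{-Nb}f,b)$ and the form $\alpha'=t^{-N}\alpha$. The
branches of
\[
\alpha'(\partial/\partial x'_j)=t^{-N(1-w_j)}\alpha(\partial_j)
\]
are locally bounded, so $\alpha'$ extends over $t=0$ as a closed $d$-valued form.
If $w_1<1$ or $\alpha=0$, then $o\in\supp\cD'$ and $J'$ is admissible for $\cD'$.

\begin{claim}\label{claim}
Let $p\in\supp\cD$.
\begin{enumerate}
\item Among the admissible centers at $p$ there is a unique one, the
\emph{maximal center} $J_p$, for which $\wt$ is lexicographically least. It has
$w_1=w(\cD,p)$. We put $\wt_p\cD=\wt(J_p)$.
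\item For $p'\in\supp\cD$ near $p$ we have $\wt_{p'}\cD\ge\wt_p\cD$. Equality
holds if and only if $p'\in V(J_p)$, and then $J_{p'}=J_p$ near $p'$.
\item The reciprocal of each entry of $\wt_p\cD$ lies in
$\frac1e\ZZ_{>0}\cup\{\infty\}$, where $e$ depends only on $d$, the set of
markings, and the preceding entries.
\item If $w_1<1$ or $\alpha=0$, then $J_p'$ is the maximal center of $\cD'$ at the
vertex point $o$.
\item The maximal center of the pullback of $\cD$ to
$V\times\CC\to S\times\CC$ is the pullback of $J_p$.
\end{enumerate}
If $r=0$ and $\alpha=0$, then (4) and (5) also hold when the new coordinate is
counted as a coordinate along the leaves.
\end{claim}

We use induction on $n+2r$. In (2) it suffices to prove the inequality, and that
equality implies $p'\in V(J_p)$. Indeed, $J_p$ is admissible at the points
$p'\in V(J_p)$, so the rest follows from (1).

\subsection{Case I: $w(\cD,p)>0$}
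Put $w=w(\cD,p)$. Call a pair \emph{derived} if it belongs to $R$, or is of the
form $(a_i(\theta),i(1-w))$ with $\theta\in\cF$ and $w<1$. At each point
$p'\in\supp\cD$ with $w(\cD,p')=w$, a derived pair $(f,b)$ satisfies
\begin{equation}\label{eq:derived}
\ord_{p'}f\ge b/w .
\end{equation}
At $p$ equality holds for some derived pair $(f_0,mw)$. Choose
$\theta_1,\dots,\theta_{m-1}\in\cF$ such that
\[
x_1=\theta_1\cdots\theta_{m-1}f_0
\]
has $\ord_px_1=1$. This is our element of \emph{maximal contact}. Complete it to
adapted coordinates and put $H=\{x_1=0\}$. Functions on $H$ are regarded as
functions on $V$ independent of $x_1$. The \emph{coefficient datum} is
$\cD_H=(R_H,\alpha|_H)$, where
\[
R_H=\bigl\{(\partial_1^kf|_H,\ b-kw)\ :\ kw<b,\ \ (f,b)\in R\ \text{ or }\
(f,b)=(a_i(\partial_1),i(1-w))\bigr\}.
\]
An aligned center on $H$ with first weight at most $w$ \emph{extends} to $V$, by
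giving $x_1$ the weight $w$.

\begin{lemma}\label{lem:reduce}
Let $p'\in\supp\cD$ be near $p$, with $w(\cD,p')=w$. Then $p'\in\supp\cD_H$ and
$w(\cD_H,p')\le w$. The $\cD$-admissible centers at $p'$ with $w_1=w$ are
exactly the extensions of the $\cD_H$-admissible centers with first weight at
most $w$.
\end{lemma}

\begin{proof}
By \eqref{eq:derived} we have $x_1(p')=0$ and
$\ord_{p'}(\partial_1^kf|_H)\ge(b-kw)/w$. Also
$\ord_{p'}\alpha|_H\ge\ord_{p'}\alpha$. This gives the first assertion.

Let $J$ be $\cD$-admissible with $w_1=w$, presented by $(\tilde x,\tilde s)$. By
\eqref{eq:add}, each derived pair has $\nu(f)\ge b$. Hence $\nu(x_1)\ge w$ by
\eqref{eq:ord}. As $\ord_{p'}x_1=1$, the linear part of $x_1$ involves some
$\tilde x_j$, which must have weight $w$. By Lemma \ref{lem:basic}(1) we may
assume that $\tilde x_1=x_1$. We may then replace each other $\tilde x_j$ by its
restriction to $H$, since this changes it by a multiple of $x_1$. Thus $J$ is an
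extension.

For any extension we have $\nu(f)=\min_k\bigl(kw+\nu(\partial_1^kf|_H)\bigr)$. So
the conditions imposed by $R$ and by $\alpha(\partial_1)$ are equivalent to those
imposed by $R_H$. When they hold, Lemma \ref{lem:closed} shows that the remaining
conditions on $\alpha$ are equivalent to those on $\alpha|_H$.
\end{proof}

\subsubsection{Existence, uniqueness and semicontinuity}
By \eqref{eq:first}, the lemma and induction, the maximal center exists and is the
extension of that of $\cD_H$. This proves (1), and gives
$\wt_p\cD=(w,\wt_p\cD_H)$. For $p'$ near $p$ we have $w(\cD,p')\ge w$, by
semicontinuity of orders. If equality holds, then
$\wt_{p'}\cD=(w,\wt_{p'}\cD_H)$ by the lemma, and (2) follows by induction.

The number $1/w$ is $\ord_pf/b$ or $1+\ord_p\alpha$. The markings of $\cD_H$ lie in
a finite set determined by $d$, $w$ and the markings of $\cD$. This gives (3). For
(5), the same element of maximal contact serves on $V\times\CC$.

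\subsubsection{The vertex point}
Present $J_p$ as an extension. For $\theta\in\cF$, the vector field
$\theta'=t^{Nw}\theta$ is holomorphic on $B$ and tangent to the leaves. Put
$f_0'=t^{-Nmw}f_0$. Either $(f_0',mw)$ is a pair of $\cD'$, or $f_0=a_i(\theta)$
and $f_0'$ is the coefficient $a_i'(\theta')$ of $\alpha'$. We have
\[
x_1'=\theta_1'\cdots\theta'_{m-1}f_0',
\]
so $\ord_of_0'\le m$. In both cases this gives $w(\cD',o)\ge w$. The opposite
inequality is \eqref{eq:first} applied to $J_p'$. So $x_1'$ is an element of
maximal contact for $\cD'$ at $o$. The hypersurface $\{x_1'=0\}$ is the space $B$
attached to the maximal center of $\cD_H$, and the coefficient datum of $\cD'$ is
the transform of $\cD_H$. Now (4) follows by induction.

The arguments for (4) and (5) are unchanged if the new coordinate is counted
along the leaves.

\subsection{Case II: $w(\cD,p)=0$}
Here $\alpha$ and the functions of $R$ vanish on the leaf through $p$. If $r=0$ they
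are zero, the maximal center is trivial, and all assertions are clear.

Suppose that $r>0$. Let $(f,b)$ run through $R$ and the pairs
$(a_i(\partial_j),i)$, and expand $f=\sum f_\beta(s)x^\beta$. Choose finitely many
$f_\beta$ that generate the ideal of all of them. Then $f$ is an $\cO_V$-linear
combination of the chosen $f_\beta$ on a polydisc. Let $\cD_S$ be the datum on $S$
with the chosen pairs $(f_\beta,b)$ and the zero form, where $S$ is regarded as a
single leaf.

An aligned center with $w_1=0$ is the pullback of a center on $S$. Let $p'$ be a
point of $\supp\cD$ in the polydisc, with $w(\cD,p')=0$. Weights are constant along
the connected leaf through $p'$, so the pullback is $\cD$-admissible at $p'$ if and
only if the center on $S$ is $\cD_S$-admissible. Hence
\[
\wt_{p'}\cD=(0,\dots,0;\wt_{s(p')}\cD_S),
\]
and (1), (2), (3) and (5) follow by induction. Finally, the datum attached in this
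way to $\cD'$ is the transform of $\cD_S$, with $t$ counted along the leaves. So
(4) follows as well. \qed

\section{The invariant of a Lagrangian family}\label{sec:inv}

\subsection{Charts and multiplicity}
Let $M$ be a manifold with a smooth foliation $\cF$ of rank $2n$. Let $\omega$ be a
holomorphic symplectic form along the leaves, and let $\mu$ be a holomorphic
function constant on the leaves. The function $\mu$ is needed only for Theorem
\ref{thm:comp}; for the other theorems it will be zero.

A \emph{Lagrangian family} is a reduced closed analytic subset $\Lambda\subset M$
of pure codimension $n$, which meets each local leaf in dimension at most $n$,
and such that $\omega$ vanishes on $\cF\cap T\Lambda$ over a dense open subset of
$\Lambda$. Put $\Lambda_\mu=\Lambda\cap\{\mu=0\}$.

Let $p\in\Lambda$, and let $C\subset\cF_p$ be the tangent cone at $p$ of the
intersection of $\Lambda$ with the leaf. Here $\cF_p$ denotes the tangent space of
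the leaf. A \emph{chart} at $p$ is a coordinate system $(x,\xi,s)$ centered at $p$
such that
\[
\cF=\ker ds,\qquad \omega=\sum d\xi_j\wedge dx_j,\qquad C\cap\ker dx=\{0\}.
\]
Charts exist by Darboux's theorem with parameters. Indeed $\dim C=n$ and the
symplectic group is transitive on lines, so a general Lagrangian subspace meets
$C$ only at the origin.

Let $\mult_p\Lambda$ be the multiplicity at $p$ of the cycle cut out by $\Lambda$ on
the leaf. We use a standard fact \cite[\S\S11--12]{Chirka}: if a coordinate
projection $(x,s)$ is finite on $\Lambda$ at a point, then its local degree there
is at least the multiplicity, with equality if and only if
$C\cap\ker dx=\{0\}$.

In a chart, $(x,s)$ therefore makes $\Lambda$ a branched cover of degree
$d=\mult_p\Lambda$ of a polydisc $V$. The form $\sum\xi_jdx_j$ on its sheets is a
closed $d$-valued form $\alpha$ on $V$. The chart is \emph{normalized} if
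$\sum_k\alpha_k=0$. Any chart can be normalized by subtracting from $\xi$ the closed
form $\frac1d\sum_k\alpha_k$. An adapted change of coordinates on $V$, with the
induced linear change of $\xi$, takes normalized charts to normalized charts.

\begin{lemma}\label{lem:mult}
In a normalized chart at $p$, every $p'\in\Lambda$ near $p$ has
$\mult_{p'}\Lambda\le d$. Equality holds if and only if $\ord\alpha\ge1$ at the
image of $p'$ in $V$. In that case the recentered coordinates are a normalized
chart at $p'$.
\end{lemma}

\begin{proof}
The local degree at $p'$ is at most $d$. It equals $d$ exactly when all branches
coincide there, and by normalization they then vanish. In that case the
condition on the tangent cone at $p'$ means that $|\xi|=O(|x-x(p')|)$ on the
intersection of $\Lambda$ with the leaf. This is equivalent to $\ord\alpha\ge1$.
\end{proof}

\begin{definition}\label{def:inv}
Let $p\in\Lambda_\mu$. In a normalized chart, let $J_V$ be the maximal center of the
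datum $(\{(\mu,1)\},\alpha)$, and choose $(x,s)$ so as to present it, with weights
$(w;v)$. The \emph{center of $\Lambda$ at $p$} is the center $J_p$ on $M$ with
\[
\nu(x_j)=w_j,\qquad \nu(\xi_j)=1-w_j,\qquad \nu(s_k)=v_k .
\]
The \emph{invariant} is the sequence
\[
\inv_p=(d;\ 1/w_1,\dots,1/w_n;\ 1/v_1,\dots,1/v_r,\infty,\infty,\dots).
\]
Invariants are ordered lexicographically.
\end{definition}

Since $\ord_p\mu=\infty$ and $\ord_p\alpha\ge1$, we have
\begin{equation}\label{eq:half}
w_j\le\tfrac12\le1-w_j\quad\text{for all }j .
\end{equation}

\subsection{Independence of the chart}

\begin{proposition}\label{prop:indep}
The center $J_p$ and the invariant $\inv_p$ do not depend on the chart.
\end{proposition}

\begin{proof}
Let $(x,\xi,s)$, $J_V$ and $J=J_p$ be as in Definition \ref{def:inv}. Let
$(\tilde x,\tilde\xi,\tilde s)$ be another normalized chart, with base $\tilde V$.
We are free to make adapted changes of coordinates on $\tilde V$, so we take
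$\tilde s=s$. Put $I=\{j:w_j=\frac12\}$ and $K=\{j:w_j<\frac12\}$.

\smallskip
{\sc Step 1: The tangent cone.}
Let $\ell=\sum\ell_j\partial_j$ have constant coefficients. By \eqref{eq:add} and
\eqref{eq:half}, $a_i(\ell)$ has weight at least $i/2$. So its restriction to $s=0$
has order at least $i$, and the part $\bar a_i(\ell)$ of degree $i$ involves only
$x_I$. As $\varepsilon\to0$, the unordered tuple of covectors
$\varepsilon^{-1}\alpha_k(\varepsilon x,0)$ tends to the tuple
$\bar\alpha_k(x_I)$ given by
\begin{equation}\label{eq:cone}
Z^d+\sum_i\bar a_i(\ell)(x_I)\,Z^{d-i}
=\prod_k\bigl(Z-\langle\bar\alpha_k(x_I),\ell\rangle\bigr).
\end{equation}
Hence $C$ contains $(x_I,x_K,\bar\alpha_k(x_I))$ for all $x_I$, $x_K$ and $k$. In
particular it contains the coordinate subspace of the $x_K$.

\smallskip
{\sc Step 2: The coordinates $\tilde x$.}
The submanifold $W=\{x_I=0,\ \xi=0\}$ has coordinates $(x_K,s)$. By Step 1 and the
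condition $C\cap\ker d\tilde x=\{0\}$, the map $(\tilde x,s)$ embeds $W$ in
$\tilde V$. After an adapted change we may assume that $\tilde x_I=0$ and
$\tilde x_K=x_K$ on $W$. Then
\begin{equation}\label{eq:ideal}
\tilde x_I\ \text{ and }\ \tilde x_K-x_K\ \text{ lie in the ideal }
(x_I,\xi)\subset J_{1/2}.
\end{equation}
So $\nu(\tilde x_j)\ge w_j$ for all $j$.

No nonzero combination of the $d\tilde x_j$ on $\cF_p$ lies in the span of $d\xi_K$.
Otherwise its Hamiltonian vector would lie both in $\ker d\tilde x$, because the
$\tilde x_j$ Poisson commute, and in the coordinate subspace of the $x_K$. We can
therefore choose $|I|$ functions $y_I$ among $x_I,\xi_I$ such that, with
$y_K=\xi_K$, the functions $(\tilde x,y,s)$ are coordinates. By Lemma
\ref{lem:basic}(1) they present $J$, with $\nu(y_j)=1-w_j$.

\smallskip
{\sc Step 3: Conjugate coordinates.}
Along the leaves write $\sum\xi_jdx_j=\sum A_jd\tilde x_j+\sum B_jdy_j$. Then
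$\nu(A_j)\ge1-w_j$ and $\nu(B_j)\ge w_j$. The fibers of $(\tilde x,s)$ are
Lagrangian, so $\sum B_jdy_j$ is closed on them. The function
\[
g=\int_0^1\sum_jy_jB_j(\tilde x,\tau y,s)\,d\tau
\]
thus satisfies $\partial g/\partial y_j=B_j$ and $\nu(g)\ge1$. Put
$\eta_j=A_j-\partial g/\partial\tilde x_j$. Then $\nu(\eta_j)\ge1-w_j$ and
$\omega=\sum d\eta_j\wedge d\tilde x_j$.

The form $\sum(\tilde\xi_j-\eta_j)d\tilde x_j$ is closed along the leaves, so its
coefficients are functions on $\tilde V$. As the second chart is normalized,
\begin{equation}\label{eq:trace}
\tilde\xi_j=\eta_j-\tfrac1d\operatorname{tr}\eta_j ,
\end{equation}
where the trace is taken for the branched cover $\Lambda\to\tilde V$.

\smallskip
{\sc Step 4: Arcs in $\Lambda$.}
Let $\tilde J$ be the center on $\tilde V$ presented by $(\tilde x,s)$ with weights
$(w;v)$. We claim that
\begin{equation}\label{eq:arcs}
\gamma(\tilde J)\le\gamma(J)\quad\text{for every arc $\gamma$ in $\Lambda$ through }p .
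\end{equation}
Put $m=\gamma(J)$. Admissibility of $J_V$ gives
$\val_\gamma\xi_j\ge(1-w_j)\gamma(J_V)$, so $m=\gamma(J_V)$.

Suppose that $\gamma(\tilde J)>m$. Then $\val_\gamma s_k>v_km$ and
$\val_\gamma\tilde x_j>w_jm$ for all $k$ and $j$, including the coordinates of weight
zero. By \eqref{eq:ideal}, also $\val_\gamma x_j>w_jm$ for $j\in K$. So the minimum
defining $\gamma(J_V)$ is attained in $I$, and along $\gamma$
\[
x_I=\tau^{m/2}x^0+\cdots,\qquad \xi=\tau^{m/2}\xi^0+\cdots,\qquad x^0\neq0 .
\]
In $a_i(\ell)$, every monomial outside $\bar a_i(\ell)$ has order greater than $im/2$
along $\gamma$. Hence $\langle\xi^0,\ell\rangle$ is a root of \eqref{eq:cone} at
$x_I=x^0$, for every $\ell$. It follows that $\xi^0=\bar\alpha_k(x^0)$ for some $k$.

By Step 1 the nonzero vectors $(x^0,x_K,\xi^0)$ lie in $C$ for all $x_K$. By
\eqref{eq:ideal} and $\val_\gamma\tilde x_I>m/2$, they are all killed by
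$d\tilde x_I$. By \eqref{eq:ideal} again, $x_K$ can be chosen so that the vector is
killed by $d\tilde x_K$ too. This contradicts $C\cap\ker d\tilde x=\{0\}$, and proves
\eqref{eq:arcs}.

\smallskip
{\sc Step 5: Conclusion.}
Let $f\in J_b$ with $b>0$. After ramification, any arc in $\tilde V$ lifts to each
sheet of $\Lambda$. By \eqref{eq:arcs} and Lemma \ref{lem:basic}(2), the $i$-th
coefficient of the characteristic polynomial of $f$ for $\Lambda\to\tilde V$ lies in
$\tilde J_{ib}$.

Taking $f=\eta_j$ and using \eqref{eq:trace}, we get $\nu(\tilde\xi_j)\ge1-w_j$. So
$(\tilde x,\tilde\xi,s)$ presents $J$. Taking $f=\tilde\xi_j$, we see that $\tilde J$
is admissible for the datum of the second chart, the weight of $\mu$ being
unchanged. The maximal center of the second chart therefore has weights at most
$(w;v)$. By symmetry they are equal to $(w;v)$, and by uniqueness that center is
$\tilde J$. So the second chart also yields $J$.
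\end{proof}

\subsection{Semicontinuity, well-ordering and functoriality}

\begin{theorem}\label{thm:inv}
The invariant has the following properties.
\begin{enumerate}
\item Near $p\in\Lambda_\mu$ we have $V(J_p)\subset\Lambda_\mu$ and
$\inv_{p'}\le\inv_p$. Equality holds exactly on $V(J_p)$, and there $J_{p'}=J_p$.
\item For fixed $n$, the invariants with at most $2n$ nonzero weights $v_k$ form a
well-ordered set.
\item The invariant and the center are compatible with local isomorphisms, with
adding a parameter $s_{r+1}$, and with multiplying $\omega$ and $\mu$ by units
constant on the leaves.
\end{enumerate}
In particular, if the invariant attains a maximum, the locus where it does so is
closed and is the support of a center equal to $J_p$ at each of its points.
\end{theorem}

\begin{proof}
By \eqref{eq:ord} and \eqref{eq:half}, we have $\ord\alpha\ge1$ along $V(J_V)$. Also
$\mu$ vanishes there, since $\nu(\mu)\ge1$. So $V(J_p)$ lies in $\Lambda_\mu$ and
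consists of points of multiplicity $d$. Now (1) follows from Lemma \ref{lem:mult},
Claim \ref{claim}(2) and Proposition \ref{prop:indep}. Part (2) follows from Claim
\ref{claim}(3). Part (3) follows from Proposition \ref{prop:indep} and Claim
\ref{claim}(5), since multiplying $\omega$ by such a unit multiplies $\xi$ and
$\alpha$ by it.
\end{proof}

\section{The blown up space}\label{sec:blow}

\subsection{The invariant drops}
Suppose that the invariant attains its maximum, and let $J$ be the center supported
on a union of connected components of the maximal locus. Let $N$ be the least
positive integer clearing the denominators of its weights. It depends only on the
invariant.

On $M\times\CC^*\subset B$ consider the foliation $\cF'$ whose leaves are those of
$\cF$ with $t$ fixed, and put
\[
\omega'=t^{-N}\omega,\qquad \mu'=t^{-N}\mu .
\]
Let $\Lambda'$ be the closure of $\Lambda\times\CC^*$ in $B$.

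\begin{theorem}\label{thm:drop}
The objects $\cF'$, $\omega'$, $\mu'$ extend to $B$ as a smooth foliation, a symplectic
form along its leaves, and a holomorphic function. The set $\Lambda'$ is a Lagrangian
family. Let $p'\in\Lambda'_{\mu'}\cap B_+$ lie over $p\in M$. Then
$\inv_{p'}<\inv_p$ if $t(p')=0$, and $\inv_{p'}=\inv_p$ otherwise.
\end{theorem}

\begin{proof}
For $t\ne0$ this is Theorem \ref{thm:inv}(3). Let $p\in V(J)$, and take a normalized
chart presenting $J$. In the coordinates $(x',\xi',s',t)$ we have
\[
\cF'=\ker(ds',dt),\qquad \omega'=\sum d\xi'_j\wedge dx_j',
\]
because the weights of $x_j$ and $\xi_j$ add up to $1$. The function $\mu'$ is
holomorphic because $\nu(\mu)\ge1$. By continuity of roots, $\Lambda'$ is the graph of
the closed $d$-valued form $\alpha'$. It is therefore a Lagrangian family.

At the vertex point $o$ over $p$, admissibility of $J_V'$ and \eqref{eq:half} give
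$\ord_o\alpha'\ge1$. So $(x',\xi',(s',t))$ is a normalized chart at $o$, of degree $d$.
By Claim \ref{claim}(4), we have $\inv_o=\inv_p$ and $J_o=J'$.

The action of $\CC^*$ preserves $\cF'$ and $\Lambda'$, and multiplies $\omega'$ and
$\mu'$ by constants. So it preserves the invariant. If $t(p')=0$, the orbit of $p'$
has $o$ in its closure and does not meet $V(J')$. By Theorem \ref{thm:inv}(1) at $o$,
we get $\inv_{p'}<\inv_o$.
\end{proof}

\subsection{Passage to logarithmic orbifolds}\label{ssec:model}
A \emph{torus model} of a logarithmic orbifold $(X,E)$ is a manifold $M$ with an
action of $T=(\CC^*)^r$ and an equivariant submersion
$s=(s_1,\dots,s_r):M\to\CC^r$, such that $X=[M/T]$ and $E_i=[\{s_i=0\}/T]$. If $X$ is
a manifold, the $T$-torsor associated with the line bundles $\cO_X(E_i)$ is a torus
model.

Put $\cF=\ker ds$. The generators of the action project to the fields
$s_i\partial/\partial s_i$, so they span a complement of $\cF$ in the logarithmic
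tangent sheaf of $M$. Hence $\cF$ is the pullback of $T_X(-\log E)$. This gives the
following dictionary.
\begin{itemize}
\item A closed form $\omega$ on $X$ is conformally log symplectic if and only if its
pullback to $\cF$ is $s^c\omega_M$, where $\omega_M$ is symplectic along the leaves.
The torus multiplies $\omega_M$ by a character.
\item A Lagrangian subvariety $\Lambda\subset X$ meets the strata properly if and only
if its preimage $\Lambda_M$ is a Lagrangian family. Indeed, a leaf over a stratum of
codimension $k$ submerses onto it, with fibers of dimension $k$.
\item If $\Lambda_M$ has multiplicity $1$ everywhere, then it is smooth and submersive
over $\CC^r$. So $\Lambda$ is smooth and transverse to the strata.
\end{itemize}

Let $\mu$ be zero or a monomial in $s$. By Theorem \ref{thm:inv}(3), the invariant and
the centers of $\Lambda_M$ are $T$-invariant, so they descend to $X$.

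\begin{proposition}\label{prop:model}
Let $J$ be the center supported on the preimage of one connected component of the
maximal locus in $X$. Then $B_+$ is a torus model of the weighted blow-up $X'$ of $X$,
whose divisor consists of the exceptional divisor and the strict transforms of the
$E_i$. Its foliation is $\cF'$. The pullback of $\omega$ to $X'$ is conformally log
symplectic, and $\mu'$ is zero or a monomial.
\end{proposition}

\begin{proof}
Let $p\in V(J)$. The ideals $J_b\cap\cO_{\CC^r,s(p)}$ form a center, with weights $v$.
By $T$-invariance they are stable under the fields $s_i\partial/\partial s_i$. So they
are generated by monomials in those $s_i$ that vanish at $p$. For $b>0$ the image of
such an ideal in the cotangent space is therefore spanned by the $s_i$ which it
contains. By Lemma \ref{lem:basic}(1), the functions $s_i-s_i(p)$ can be taken as the
parameters in a presentation of $J$, and those with $s_i(p)\ne0$ have weight zero.

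The number $\nu(s_i)$ is constant along $V(J)$, by connectedness. So the functions
$s_i'=t^{-N\nu(s_i)}s_i$ are defined on all of $B$. The map $(s',t)$ is a submersion
defining $\cF'$, and the characters of its components form a basis of the character
lattice of $T\times\CC^*$. Thus $B_+$ is a torus model of
$X'=[B_+/(T\times\CC^*)]$. Finally, $s^c\omega_M=s^ct^N\omega_M'$, and both $s^ct^N$ and
$\mu'$, if nonzero, are monomials in $(s',t)$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The algorithm}\label{ssec:algo}
Let $(X,E,\omega)$, $\Lambda$ and $\mu$ be as in Section \ref{ssec:model}, with
$\Lambda$ meeting the strata properly. Let $A\subset X$ be compact. If $A$ meets
$\Lambda_\mu$, then by Theorem \ref{thm:inv}(1) the invariant attains a maximum on
$A\cap\Lambda_\mu$. After shrinking $X$ around $A$, this is its maximum on $X$, and the
maximal locus has finitely many connected components. We blow these up one after the
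other. They are disjoint, so the order is irrelevant.

By Theorem \ref{thm:drop} and Proposition \ref{prop:model}, we are again in the same
situation, with $\Lambda$ replaced by its strict transform and with a smaller maximal
invariant. We replace $A$ by its preimage, which is compact, and repeat. By
properness, each later shrinking can be achieved by shrinking the original $X$
around $A$.

At most $2n$ components of $E$ pass through a point, so at most $2n$ of the weights
$v_k$ are nonzero. By Theorem \ref{thm:inv}(2) the process cannot continue
indefinitely.

\subsection{Lagrangian subvarieties}

\begin{proof}[Proof of Theorem \ref{thm:Lag}]
Start with $M=X$, $E=\emptyset$ and $\mu=0$. Run the algorithm over a compact set $A$,
and stop as soon as the maximal multiplicity is $1$. By Section \ref{ssec:model},
properties (1$'$) and (2$'$) then hold over a neighborhood of $A$. Every center consists
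of points of multiplicity at least $2$, so nothing is blown up over the complement of
$\Sing\Lambda$.

If $A_1\subset A$, each center of the sequence for $A$ either misses the preimage of
$A_1$ or agrees near it with the next center for $A_1$. So the modifications for
different compact sets are compatible, and they glue to a proper morphism
$\sigma:X'\to X$. This gives (3$'$). The same argument, with Theorem \ref{thm:inv}(3),
gives (4$'$).
\end{proof}

\subsection{Legendrian subvarieties}

\begin{proof}[Proof of Theorem \ref{thm:Leg}]
Let $X\to Y$ be the symplectization, that is, the torsor of nonzero contact covectors
under $G=\CC^*$. Locally $X=Y\times\CC^*$ and $\omega=d(z\vartheta)$, where $z$ is the
coordinate on $\CC^*$ and $\vartheta$ is a contact form. The preimage of $\Lambda$ is a
$G$-invariant Lagrangian subvariety.

The group $G$ multiplies $\omega$ by constants, so it preserves the invariant and the
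centers, and its action lifts to each torus model. We can therefore run the preceding
proof over preimages of compact subsets of $Y$, using $G$-invariant neighborhoods. All
centers descend along $G$. We obtain $\sigma:Y'\to Y$ satisfying (2)--(4), such that
$X'=X\times_YY'$.

It remains to check (1), and the following computation applies at every step. Locally
$\sigma^*\omega=u\,\omega'$, where $u$ is a monomial on $Y'$ and $\omega'$ is a
nondegenerate logarithmic form. Contracting with $z\,\partial/\partial z$ shows that
$\vartheta'=u^{-1}\sigma^*\vartheta$ is a logarithmic $1$-form. Moreover
\[
(\omega')^n=u^{-n}\sigma^*\omega^n
=n\,z^{n-1}\,dz\wedge\vartheta'\wedge(d\vartheta')^{n-1}.
\]
Hence $\vartheta'\wedge(d\vartheta')^{n-1}$ generates $\Omega_{Y'}^{2n-1}(\log E)$.
\end{proof}

\subsection{Compactification}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
{\sc Step 1: A first compactification.}
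Choose a smooth compactification $\bar Q$ of $Q$ with simple normal crossings boundary.
Let $P$ be the projective completion of its logarithmic cotangent bundle, and put
$D=P\smallsetminus T^*Q$. In a local basis $\beta_j$ of closed logarithmic forms on
$\bar Q$, the symplectic form is $\sum d\xi_j\wedge\beta_j$. It is log symplectic away
from the divisor at infinity of the fibers. Near that divisor put $\xi_1=1/s$, and
$\xi_j=y_j/s$ for $j\ge2$. Then
\[
\omega=\frac1s\Bigl(\sum_{j\ge2}dy_j\wedge\beta_j-
\frac{ds}s\wedge\bigl(\beta_1+\sum_{j\ge2}y_j\beta_j\bigr)\Bigr).
\]
So $\omega$ is conformally log symplectic on $(P,D)$, with all $c_i\le0$.

\smallskip
{\sc Step 2: Proper intersection with the strata.}
We use \cite[Theorems 1.1 and 1.2]{Ulirsch}. The tropicalization of $L$ is a finite
union of rational cones in the cone complex of $(P,D)$. If it is a subcomplex, then the
closure of $L$ meets the strata properly. After the toroidal modification given by a
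suitable regular subdivision, we may assume this. Such a modification preserves the
sheaf of logarithmic forms and pulls monomials back to monomials. So the conclusion of
Step 1 still holds.

\smallskip
{\sc Step 3: Separation from the higher order poles.}
On the torus model of $(P,D)$ we have $\omega=\mu^{-1}\omega_M$, where $\mu=s^{-c}$ is a
holomorphic monomial. Run the algorithm of Section \ref{ssec:algo} with this $\mu$, with
$\Lambda=\bar L$ and $A=P$, until $\Lambda_\mu$ is empty. Let $(X,E)$ be the result.

All centers lie in $\{\mu=0\}$, hence in the boundary, so $X\smallsetminus E=T^*Q$. Each
step divides $\omega_M$ and $\mu$ by the same power of $t$. So the relation
$\omega=\mu^{-1}\omega_M$ persists, with $\mu$ a holomorphic monomial, which proves (1).
The closure of $L$ still comes from a Lagrangian family, so it meets the strata properly.
It is disjoint from $\{\mu=0\}$, which is the union of the $E_i$ with $c_i<0$. This
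proves (2).
\end{proof}

\end{document}
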